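\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\bs}{\boldsymbol}
\newcommand{\one}{\bs 1}
\newcommand{\eL}{\bs{e}_1}
\newcommand{\eR}{\bs{e}_n}
\newcommand{\dL}{\bs{d}_1}
\newcommand{\dR}{\bs{d}_n}
\newcommand{\w}{\bs w}
\newcommand{\wR}{\tilde{\bs w}}
\newcommand{\TB}{\bs{T}^B}
\newcommand{\TI}{\bs{T}^I}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short convergence proof for the energy-based summation-by-parts method for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the convergence theorem of Wang, Appel\"o and Kreiss for the fourth order energy-based summation-by-parts (SBP) discretization of the wave equation with a Dirichlet boundary condition. Normal mode analysis is replaced by a scalar ordinary differential equation, a stationary correction and an energy estimate. For the half line problem, where the theorem is stated, we obtain fourth order convergence uniformly in time and in the dissipation parameter. This implies the original error bounds and improves the one for the energy-conserving scheme by one order. On a bounded interval, with the usual zero-sum constraint, the same argument gives rate four with dissipation and rate exactly three without it. The third order error is constant in space, and our formula for it agrees with the published computations.
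\end{abstract}

\section{Introduction}
Finite difference operators with the summation-by-parts (SBP) property \cite{MN}, combined with simultaneous approximation terms (SAT) \cite{CGA}, give stable high order schemes for wave propagation. Their truncation error is larger near the boundary than in the interior, and the task of the error analysis is to determine how much of this loss is seen in the solution.

A direct energy estimate gains half an order over the boundary truncation error. For parabolic problems, a refined energy argument gains one and a half orders \cite{ADG}. Sharp rates are usually derived by normal mode analysis \cite{Gus,SN}. Wang and Kreiss \cite{WK} carried out this analysis for the traditional SBP-SAT discretization of the wave equation. For the Dirichlet problem and the operator of interior order four and boundary order two, they found rate four when the penalty parameter exceeds its stability limit, and rate $2.5$ at the limit. Eriksson \cite{Eri} inverted the stationary SBP-SAT operators and determined when they are singular.

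Wang, Appel\"o and Kreiss \cite{WAK} introduced an energy-based SBP-SAT method, modelled on the discontinuous Galerkin method in \cite{AH}. It has a dissipation parameter $\beta\le0$ and needs no mesh-dependent penalty. Their main result \cite[Theorem 2]{WAK} concerns the Dirichlet problem on the half line with the $(4,2)$ operator from \cite{MN}. It states that the convergence rate is four if $\beta<0$ and three if $\beta=0$. The proof derives upper bounds of these orders. It uses the Laplace transform, the roots of two characteristic equations, and a perturbation analysis of a singular $8\times8$ boundary system through its singular value decomposition, with a separate argument for each case. We know of no other proof.

In this paper, we prove that the error on the half line is $\mathcal O(h^4)$ for every $\beta\le0$. One energy argument covers both cases, and no boundary system has to be solved. Both bounds of \cite{WAK} follow. It also follows that, on the half line, three is a valid order for $\beta=0$ but not the exact one. As a complement, we show that three is the exact rate on a bounded interval when the free constant in the scheme is fixed as in the computations of \cite{WAK}.

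Several ingredients are known. Subtracting the solution of a stationary problem is the elliptic projection idea of Wheeler \cite{Whe} and Dupont \cite{Dup}, and the time-integrated energy estimate is due to Baker \cite{Bak}. Discrete boundary layer corrections are used, for example, in \cite{BC}. The vector $\w$ below is, up to sign, the vector $\mathbf b_{\mathrm L}$ of \cite{Eri}. The integrated velocity error is taken from \cite{WAK}, where it is also found by calculation that the singular direction of the boundary system cancels in the displacement. What we add is a scalar equation for the amplitude in this direction, which makes the stationary problem solvable with bounds independent of $\beta$.

Section 2 describes the SBP operator, and Section 3 contains the convergence proof. The remaining sections are not needed for that proof. We treat the bounded interval in Section 4, compare with published numerical results in Section 5, and conclude in Section 6.

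\section{Preliminaries}
We consider
\begin{equation}\label{pde}
U_{tt}=U_{xx},\quad x\ge0,\quad 0\le t\le t_f,\qquad U(0,t)=f(t).
\end{equation}
The solution is assumed to be smooth, with its derivatives of order at most six in $C([0,t_f];L^2(0,\infty))$. The grid is $x_j=(j-1)h$, $j=1,2,\ldots$, with $0<h\le1$. We write $\bs x$ for the vector of grid points, $\bs U$ for the restriction of $U$ to the grid, $\one=[1,1,\ldots]^T$ and $\eL=[1,0,\ldots]^T$. Constants $C$ may depend on $U$ and $t_f$, but never on $h$, $\beta$ or $t$.

\subsection{The summation-by-parts operator}
The $(4,2)$ approximation $D$ of $d^2/dx^2$ from \cite{MN} is given by
\begin{equation}\label{sbp}
-HD=A+\eL\dL^T,\qquad A=\frac1h\,\Delta^TB\Delta,
\end{equation}
where $(\Delta\bs p)_j=p_{j+1}-p_j$,
\[
H=\frac h{48}\operatorname{diag}(17,59,43,49,48,48,\ldots),\qquad
\dL=\frac1h\Big[-\frac{11}6,\,3,\,-\frac32,\,\frac13,\,0,\ldots\Big]^T,
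\]
and
\[
B=\frac1{48}\begin{bmatrix}
54&-5&-1\\
-5&54&-1\\
-1&-1&54&-4\\
&&-4&56&-4\\
&&&\ddots&\ddots&\ddots
\end{bmatrix}.
\]
Multiplying out gives the usual form of $48hA$. Its first four rows begin with
\[
(54,-59,4,1),\quad(-59,118,-59),\quad(4,-59,110,-59,4),\quad(1,0,-59,118,-64,4),
\]
and the other rows have the central stencil $(4,-64,120,-64,4)$.

The matrix $B$ is symmetric and strictly diagonally dominant, hence positive definite. Thus $A$ is symmetric, positive semidefinite and injective on $\ell^2$. Since $B\one=\one$ and $\dL$ is a consistent first derivative stencil,
\begin{equation}\label{cons}
A\bs x=-\eL,\qquad \dL^T\one=0,\qquad \dL^T\bs x=1.
\end{equation}
We use the notation
\[
\|\bs p\|_H^2=\bs p^TH\bs p,\qquad \|\bs p\|_A^2=\bs p^TA\bs p,\qquad |\bs p|_*=\sup_j2^j|p_j|.
\]
The last norm measures grid functions concentrated at the boundary, and $\|\bs p\|_H\le Ch^{1/2}|\bs p|_*$. On such functions, $A$ is inverted by summing twice.

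\begin{lemma}\label{lem}
There is a linear map $G$ such that, whenever $|\bs F|_*<\infty$,
\[
AG\bs F=\bs F-(\one^T\bs F)\eL,\qquad |G\bs F|_*\le Ch|\bs F|_*.
\]
\end{lemma}
\begin{proof}
In each row of $48B$ the diagonal entry is at least $54$. The other entries have absolute sum at most $8$ and lie at most two places from the diagonal. As $2^2\cdot8<54$, the Neumann series shows that $B$ has a bounded inverse in the norm $|\cdot|_*$. Taking tail sums is also bounded in this norm. Set
\[
r_j=\sum_{k>j}F_k,\qquad \bs q=hB^{-1}\bs r,\qquad (G\bs F)_j=-\sum_{k\ge j}q_k.
\]
Then $\Delta G\bs F=\bs q$, so $AG\bs F=\Delta^T\bs r=\bs F-(\one^T\bs F)\eL$.
\end{proof}

\subsection{Accuracy of the operator}
Write the truncation error as $\bs T=D\bs U-\bs U_{xx}=\TB+\TI$, where $\TB$ contains the first four entries and $\TI$ the rest. The first four rows of $D$ are exact for polynomials of degree three, and the other rows for degree five. Taylor's formula with integral remainder gives
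\begin{equation}\label{trunc}
|\TB|_*+|\TB_t|_*\le Ch^2,\qquad \|\TI\|_H\le Ch^4.
\end{equation}

\section{Convergence of the energy-based SBP-SAT method}
We first write the scheme in explicit form and then estimate its error.

\subsection{The boundary condition}
The discretization of \eqref{pde} in \cite{WAK} is
\begin{align}
A(\bs u_t-\bs v)&=\dL(v_1-f_t),\label{s1}\\
\bs v_t&=D\bs u+\beta H^{-1}\eL(v_1-f_t),\label{s2}
\end{align}
with $\beta\le0$. As in \cite{WAK}, the initial data are exact, $\bs u(0)=\bs U(0)$ and $\bs v(0)=\bs U_t(0)$, and only decaying solutions $\bs u,\bs v\in\ell^2$ are admitted.

Let $\w=G\dL$. By Lemma \ref{lem} and \eqref{cons},
\begin{equation}\label{w}
A\w=\dL,\qquad |\w|_*\le C,\qquad w_1=-\w^TA\bs x=-\dL^T\bs x=-1.
\end{equation}
In particular, $17h/48\le\|\w\|_H^2\le Ch$. Equation \eqref{s1} is equivalent to $\bs u_t=\bs v+(v_1-f_t)\w$, so the scheme is a linear ordinary differential equation in $\ell^2$ with a unique solution.

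Define $P=I+\w\eL^T$. Then $\|P\bs p\|_H\le C\|\bs p\|_H$, and $P\bs p=\bs p$ if $p_1=0$. From \eqref{sbp} and \eqref{w} we have
\begin{equation}\label{P}
P\w=\bs0,\qquad P^T\eL=\bs0,\qquad -HD=P^TA.
\end{equation}
Applying $P^T$ to the identity in Lemma \ref{lem} therefore gives
\begin{equation}\label{DG}
-HDG\bs F=P^T\bs F=\bs F+(\w^T\bs F)\eL.
\end{equation}

\subsection{Error estimates}
Let $\bs\xi=\bs u-\bs U$ and $\bs\delta=\int_0^t(\bs v-\bs U_t)\,ds$. The explicit form of \eqref{s1} says that $\bs\xi_t=P\bs\delta_t$. Together with \eqref{s2}, this yields the error equations
\begin{equation}\label{err}
\bs\xi=P\bs\delta,\qquad
\bs\delta_{tt}-DP\bs\delta-\beta H^{-1}\eL\eL^T\bs\delta_t=\bs T,\qquad
\bs\delta(0)=\bs\delta_t(0)=\bs0.
\end{equation}
We shall remove $\TB$ by subtracting two terms from $\bs\delta$. One is of size $h^4$. The other is larger, but it is a multiple of $\w$ and so does not contribute to $\bs\xi$.

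\begin{theorem}\label{main}
For every $\beta\le0$, the solution of \eqref{s1}--\eqref{s2} satisfies
\[
\max_{0\le t\le t_f}\|\bs u(t)-\bs U(t)\|_H\le Ch^4,
\]
with $C$ independent of $h$ and $\beta$. In particular, the error is $\mathcal O(h^4)$ for $\beta<0$ and $\mathcal O(h^3)$ for $\beta=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the multiple of $\w$.} Let $y(t)$ solve
\begin{equation}\label{ode}
y''+\kappa y'=g,\quad y(0)=y'(0)=0,\qquad\text{where}\quad
\kappa=\frac{-\beta}{\|\w\|_H^2}\ge0,\quad g=-\frac{\w^TH\TB}{\|\w\|_H^2}.
\end{equation}
By \eqref{trunc}, $|g|+|g'|\le Ch^2$. The function $z=y''$ satisfies $z'+\kappa z=g'$ and $z(0)=g(0)$. Multiplying by $\operatorname{sign}z$ and integrating, we get
\[
|z(t)|+\kappa\int_0^t|z|\,ds\le|g(0)|+\int_0^t|g'|\,ds\le Ch^2.
\]
Since $|z'|\le|g'|+\kappa|z|$, it follows that
\begin{equation}\label{z}
\max_t|z|+\int_0^{t_f}|z'|\,dt\le Ch^2.
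\end{equation}

\emph{Step 2: the stationary correction.} Put $\bs F=H(\TB+z\w)$ and $\bs\psi=G\bs F$. Equation \eqref{ode} states precisely that $\w^T\bs F=\beta y'$. Hence, by \eqref{DG},
\begin{equation}\label{psi}
-D\bs\psi=\TB+y''\w+\beta y'H^{-1}\eL.
\end{equation}
Each of $G$ and $H$ contributes a factor $h$, so \eqref{trunc} and \eqref{z} give
\[
\max_t|\bs\psi|_*+\int_0^{t_f}|\bs\psi_t|_*\,dt\le Ch^4.
\]
To make the first entry vanish, let $\chi_j=e^{-x_j}$ and set
\[
\bs\varphi=\bs\psi-\psi_1\bs\chi,\qquad \bs R=\TI-\psi_1D\bs\chi.
\]
We have $\|\bs\chi\|_H+\|D\bs\chi\|_H\le C$, by \eqref{trunc} applied to $e^{-x}$. Thus $\varphi_1=0$ and
\begin{equation}\label{small}
\max_t\|\bs\varphi\|_H+\int_0^{t_f}\|\bs\varphi_t\|_H\,dt+\max_t\|\bs R\|_H\le Ch^4.
\end{equation}

\emph{Step 3: the energy estimate.} Let $\bs\theta=\bs\delta-\bs\varphi+y\w$. Then $P\bs\theta=\bs\xi-\bs\varphi$ and $\theta_1=\delta_1-y$, and \eqref{err} and \eqref{psi} give
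\[
\bs\theta_{tt}-DP\bs\theta-\beta H^{-1}\eL\eL^T\bs\theta_t
=\bs T-\bs\varphi_{tt}+y''\w+D\bs\varphi+\beta y'H^{-1}\eL
=\bs R-\bs\varphi_{tt}.
\]
At $t=0$ we have $\bs\theta=-\bs\varphi$, $\bs\theta_t=-\bs\varphi_t$ and $\theta_1=0$. With $\bs\Theta=\int_0^t\bs\theta\,ds$, one integration in time gives
\[
\bs\theta_t-DP\bs\Theta-\beta\theta_1H^{-1}\eL=\bs Q,\qquad \bs Q=\int_0^t\bs R\,ds-\bs\varphi_t.
\]
We multiply by $\bs\theta^TH$ and use $-HDP=P^TAP$ from \eqref{P} to obtain
\[
\frac12\frac d{dt}\big(\|\bs\theta\|_H^2+\|P\bs\Theta\|_A^2\big)
=\beta\theta_1^2+\bs\theta^TH\bs Q\le\|\bs\theta\|_H\|\bs Q\|_H.
\]
Consequently, by \eqref{small},
\[
\|\bs\theta(t)\|_H\le\|\bs\varphi(0)\|_H+\int_0^{t_f}\|\bs Q\|_H\,dt\le Ch^4.
\]
Since $\bs\xi=\bs\varphi+P\bs\theta$, the theorem follows.
\end{proof}

\begin{remark}
The rate four is exact for every $U\not\equiv0$. Suppose that $\max_t\|\bs\xi\|_H=o(h^4)$ along a sequence $h\to0$, and let $\rho$ be smooth with compact support in $(0,\infty)\times(0,t_f)$. For small $h$, testing \eqref{err} with $\rho$ gives
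\[
\int_0^{t_f}\big(\bs\rho_{tt}^TH\bs\delta-(D\bs\rho)^TH\bs\xi\big)\,dt
=\int_0^{t_f}\bs\rho^TH\bs T\,dt
=-\frac{h^4}{90}\iint\rho\,\partial_x^6U\,dx\,dt+o(h^4).
\]
Here $\bs\delta=\bs\xi-\delta_1\w$, the factor $\delta_1=y+\theta_1$ is bounded, and $\w$ is exponentially small on the support of $\rho$. The left-hand side is therefore $o(h^4)$. Hence $\partial_x^6U\equiv0$, and $U\equiv0$ by square integrability.
\end{remark}

\section{Discretization on a bounded interval}
We now identify the source of the third order convergence observed in \cite{WAK}. Consider a smooth solution on $[0,L]$ with Dirichlet conditions at both ends, and a grid with $n\ge8$ points and $h=L/(n-1)$. Constants may now depend on $L$. The right boundary closure is the mirror image of the left one, and $-HD=A+\eL\dL^T-\eR\dR^T$. The scheme is
\begin{equation}\label{int}
\begin{split}
A(\bs u_t-\bs v)&=\dL\big(v_1-U_t(0,t)\big)-\dR\big(v_n-U_t(L,t)\big),\qquad \one^T(\bs u_t-\bs v)=0,\\
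\bs v_t&=D\bs u+\beta H^{-1}\eL\big(v_1-U_t(0,t)\big)+\beta H^{-1}\eR\big(v_n-U_t(L,t)\big),
\end{split}
\end{equation}
with exact initial data. The null space of $A$ now consists of the constant vectors. The zero-sum constraint is the one chosen in \cite{WAK}, and is equivalent to using the pseudoinverse of $A$.

\begin{theorem}\label{thm2}
For $\beta<0$, the error of \eqref{int} satisfies $\max_t\|\bs\xi\|_H\le C(1+|\beta|^{-1})h^4$. For $\beta=0$,
\[
\max_t\Big\|\bs\xi(t)-\frac{\gamma h^3}{L}M(t)\one\Big\|_H=o(h^3),\qquad
M(t)=\int_0^t(t-s)\big(U_{xxxx}(0,s)+U_{xxxx}(L,s)\big)\,ds,
\]
where $\gamma\approx-0.37352$ is a nonzero absolute constant. Thus the rate for $\beta=0$ is exactly three unless $M\equiv0$.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{lem} applies with finite sums and constants independent of $n$, and gives $(G\bs F)_n=0$. Since now $A\bs x=\eR-\eL$, the vector $\w=G\dL$ satisfies \eqref{w} and $w_n=0$. Its mirror image $\wR$ satisfies $A\wR=-\dR$. With $P=I+\w\eL^T+\wR\eR^T$, the identities \eqref{P} and their mirror images hold. The first line of \eqref{int} gives
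\[
\bs\xi=P\bs\delta-m(\delta_1+\delta_n)\one,\qquad m=\one^T\w/n=\mathcal O(h).
\]
As $D\one=\bs0$, the equation for $\bs\delta$ in \eqref{err} holds with $\eL\eL^T+\eR\eR^T$ in place of $\eL\eL^T$.

Construct $y$ and $\bs\varphi$ from the left boundary truncation error $\TB$ as in Steps 1 and 2, with $\chi_j=1-x_j/L$. Then $\varphi_1=\varphi_n=0$. The right-hand side of \eqref{psi} acquires one further term, $(\wR^T\bs F)H^{-1}\eR$. Since $|\wR^T\bs F|\le Cn2^{-n}$, this term has norm $\mathcal O(h^4)$ and can be absorbed in $\bs R$. Construct $\tilde y$ and $\tilde{\bs\varphi}$ in the same way at the right boundary. Step 3, applied to $\bs\theta=\bs\delta-\bs\varphi-\tilde{\bs\varphi}+y\w+\tilde y\wR$, gives $\|\bs\theta\|_H+\|P\bs\delta\|_H\le Ch^4$. In particular, $\delta_1-y=\theta_1$ and $\delta_n-\tilde y=\theta_n$ are $\mathcal O(h^{7/2})$, so
\begin{equation}\label{shift}
\|\bs\xi+m(y+\tilde y)\one\|_H\le Ch^4.
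\end{equation}

If $\beta<0$, then $|y'|=|g-z|/\kappa\le Ch^3/|\beta|$ by \eqref{ode} and \eqref{z}. The same holds for $\tilde y$, and the first claim follows.

If $\beta=0$, then $y=\int_0^t(t-s)g(s)\,ds$. Taylor expansion in the first four rows of $D$ gives
\[
H\TB=h^3U_{xxxx}(0,t)\,\bs\tau+\mathcal O(h^4),\qquad \bs\tau=\tfrac1{576}[-187,59,-5,-11,0,\ldots]^T.
\]
Therefore
\[
-m(y+\tilde y)=\frac{\gamma_nh^3}LM(t)+\mathcal O(h^4),\qquad
\gamma_n=\frac{(\one^T\w)(\bs\tau^T\w)}{h^{-1}\|\w\|_H^2}.
\]
It remains to find the limit of $\gamma_n$. Since $|\w|_*\le C$, every entrywise limit point of $\w$ as $n\to\infty$ is a decaying solution of the half line equation $hA\w=h\dL$, which does not involve $h$. That solution is unique. By dominated convergence, $\gamma_n$ tends to the same expression $\gamma$ formed with the half line vector.

From row five on, the half line equation is a recurrence with characteristic polynomial $(\lambda-1)^2(\lambda^2-14\lambda+1)$. Decay forces $w_j=w_3(7-4\sqrt3)^{j-3}$ for $j\ge3$. Rows four and two, with $w_1=-1$, then give
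\[
w_3=-\frac{17}{37+8\sqrt3},\qquad w_2=\frac{85}{118}+\frac{w_3}2.
\]
So $0<w_2<1$ and all other entries are negative. Hence $\one^T\w<0<\bs\tau^T\w$, and $\gamma<0$. The values are $\one^T\w\approx-0.80693$, $\bs\tau^T\w\approx0.38468$ and $h^{-1}\|\w\|_H^2\approx0.83102$.
\end{proof}

\section{Comparison with numerical experiments}
The experiment in \cite[Table 1]{WAK} uses the pseudoinverse and the solution $U=\cos(10x+1)\cos(10t+2)$ on $[-\pi/2,\pi/2]$, with final time $2$. For these data,
\[
M(2)=200\cos(1)\,(\cos22-\cos2+20\sin2)\approx1902.1.
\]
For $\beta=0$, Theorem \ref{thm2} predicts that the $L^2$ error divided by $h^3$ tends to $|\gamma|M(2)/\sqrt\pi\approx400.8$. Table \ref{tab} shows that the published errors approach this value.

\begin{table}[htb]
\centering
\begin{tabular}{lll}
\hline
$n$ & $L^2$ error from \cite{WAK} & error$/h^3$\\ \hline
101 & $1.1469\times10^{-2}$ & 369.9\\
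201 & $1.5189\times10^{-3}$ & 391.9\\
401 & $1.9285\times10^{-4}$ & 398.1\\
801 & $2.4215\times10^{-5}$ & 399.9\\
1601 & $3.0314\times10^{-6}$ & 400.5\\ \hline
\multicolumn{2}{l}{Limit given by Theorem \ref{thm2}} & 400.8\\ \hline
\end{tabular}
\caption{The energy-conserving scheme on a bounded interval, with $h=\pi/(n-1)$.}
\label{tab}
\end{table}

\section{Conclusion}
We have proved convergence of the fourth order energy-based SBP-SAT method by an energy argument. The boundary truncation error produces a term of size $h^4$ and a multiple of one boundary layer vector, which the scheme projects out of the displacement. On the half line, the rate is therefore four with or without dissipation. On a bounded interval, the zero-sum constraint spreads the mean value of the boundary layer over the whole grid. This mean is of order $h^4$ for $\beta<0$ and of order $h^3$ for $\beta=0$, which accounts for the two rates reported in \cite{WAK}.

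\end{document}
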